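# Decomposing random permutations into common patterns: the sharp order, and the constant for many permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two independent uniformly random permutations of length $n$ can, with high probability, be decomposed into $O(n^{1/3})$ pairs of order-isomorphic subpermutations. This is best possible, and it answers a question of Groenland, Johnston, Korándi, Roberts, Scott and Tan. For any fixed number $k\ge2$ of permutations, we show that the minimum number of parts is $(1+O(\log k/k))\,(n/e)^{(k-1)/(2k-1)}$, where the implied constant is absolute.

## 1. Introduction

For permutations $\sigma_1,\dots,\sigma_k$ of length $n$, let $U(\sigma_1,\dots,\sigma_k)$ be the least $\ell$ such that each $\sigma_i$ can be partitioned into subsequences $\sigma_i^{(1)},\dots,\sigma_i^{(\ell)}$, with $\sigma_1^{(j)},\dots,\sigma_k^{(j)}$ order-isomorphic for every $j$. Write $U_{n,k}$ for its value on independent uniformly random permutations, and put
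$$\gamma=\frac{k-1}{2k-1}.$$

**Previous results.** Dudek, Grytczuk and Ruciński [4] asked for $\mathbb E U_{n,2}$. The best upper bounds known to us are due to Groenland, Johnston, Korándi, Roberts, Scott and Tan [8]. They proved that, with probability $1-o(1/n)$,
$$U_{n,2}=O\big(n^{1/3}\log^{11/6}n\big),\qquad U_{n,k}=O_k\big(n^{\gamma}(\log n)^{\frac{3(k-1)}2+\frac1{2k-1}}\big).$$
They also deduced $U_{n,k}=\Omega(n^\gamma)$ from bounds on twins due to Gawron (see [4]) and to Dudek, Grytczuk and Ruciński [5]. The first-moment bound on the longest common pattern (see [6]) gives the constant $1/e-o(1)$ in this lower bound. The authors of [8] asked whether $U_{n,2}=O(n^{1/3})$ with high probability.

**New result.**

**Theorem 1.** There is an absolute constant $C$ with the following property. For every $k\ge2$ there is $c>0$ such that, for all large $n$, with probability at least $1-\exp(-n^c)$,
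$$\Big(\frac ne\Big)^{\gamma}-1\;<\;U_{n,k}\;\le\;\Big(1+\frac{C\log k}{k}\Big)\Big(\frac ne\Big)^{\gamma}.$$

Since $U_{n,k}\le n$, it follows that $U_{n,k}=\Theta(n^\gamma)$ both with high probability and in expectation. In particular $U_{n,2}=\Theta(n^{1/3})$, which answers the question of [8]. The theorem also identifies the leading constant, $e^{-1/2}$, in the limit where first $n\to\infty$ and then $k\to\infty$. We do not determine the constant for any fixed $k$.

**Method.** As in [3, 8], we represent permutations by random points in a square. As in [8], we match the points into $k$-tuples and group tuples with almost equal displacement vectors. The argument of [8] loses logarithms in two places.

The first is the matching, where a logarithmic loss in distance is unavoidable [1]. What matters, however, is the volume of the set of displacements, not its diameter. We give the possible displacements random prices and solve an assignment problem in each of many small tiles, using the *same* prices in every tile (Section 4). The points left over are matched along a hypercube (Section 5).

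The second is the maximum load of a row or column. We set aside overloaded rows and columns, as Bukh and Rudenko [3] did for twins, and then treat them on successively coarser grids (Section 3).

The sharp constant needs one more construction (Section 7), inspired by the greedy chains of Bollobás and Winkler [2]. That section is not needed for the order of magnitude.

## 2. Preliminaries and the lower bound

Throughout, $k$ is fixed and $n$ is large. Put
$$d=2k-2,\qquad \alpha=\frac d{d+1},\qquad\text{so that}\qquad d(1-\alpha)=\alpha=2\gamma .$$
Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, while $O_k(\cdot)$ and $o(\cdot)$ may depend on $k$. We write $A\preceq B$ if $A\le(1+O(\log k/k))B$ for all large $n$. For example, $(k^3)^{1-\alpha}\preceq1$.

An event holds *with very high probability* (wvhp) if it fails with probability at most $\exp(-n^c)$ for $n\ge n_0$, where $c>0$ and $n_0$ depend only on $k$. We take union bounds over polynomially many such events without comment.

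### Tools

We use the standard Chernoff and Bernstein inequalities. In particular, if $X$ is Poisson, or a sum of independent $[0,1]$-valued variables, then
$$\mathbb P(X\ge u)\le2^{-u}\qquad\text{for }u\ge6\,\mathbb EX. \tag{1}$$
We also use Mecke's formula [9, Theorem 4.1]: for a Poisson process $\Pi$ with intensity $G$ and a function $\phi\ge0$,
$$\mathbb E\sum_{\mathbf p\in\Pi}\phi(\mathbf p,\Pi)=\int\mathbb E\,\phi(\mathbf p,\Pi\cup\{\mathbf p\})\,G(\mathbf p)\,d\mathbf p .$$

The one deep result we need is the following. It is [7, Theorem 1.7], applied to perfect matchings as in the paragraph preceding Corollary 1.8 there.

**Theorem 2** (Frankston, Kahn, Narayanan, Park). There is an absolute constant $C_0$ with the following property. Give the edges of the complete $k$-partite $k$-uniform hypergraph with parts of size $q$ independent uniform weights in $[0,1]$. Then the expected minimum weight of a perfect matching is at most $C_0q/\kappa$, where $\kappa=(q/e)^{k-1}$.

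### Tuples

A finite planar set with distinct abscissae and distinct ordinates defines a permutation, and independent uniform points in an axis-parallel square define a uniform permutation. We therefore apply $U$ to point sets $X_1,\dots,X_k$ of equal size, and say that the points of $X_i$ have *colour* $i$. The function $U$ is subadditive under disjoint unions.

A *tuple* is an element $(p_1,\dots,p_k)$ of $(\mathbb R^2)^k$. We use two coordinate systems for tuples, both of which preserve Lebesgue measure:

- the *position* $p=p_1$ and the *shape* $z=(p_2-p_1,\dots,p_k-p_1)\in\mathbb R^d$;
- the vector $x\in\mathbb R^k$ of abscissae and the vector $y\in\mathbb R^k$ of ordinates.

A set of tuples is *compatible* if, for any two of its members, the $x$-vectors are strictly comparable in the coordinatewise order, and so are the $y$-vectors. Let $\chi(\mathcal T)$ be the least number of compatible sets that partition $\mathcal T$. If $\mathcal T$ is a perfect matching of $X_1,\dots,X_k$, then $U(X_1,\dots,X_k)\le\chi(\mathcal T)$. The function $\chi$ is monotone and subadditive, and it is unchanged when a fixed vector is added to all shapes.

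An *$h$-block* is the set of tuples whose shape lies in a given cube $h(v+[0,1)^d)$, with $v\in\mathbb Z^d$. An *$h$-bin* is the set of tuples in a given $h$-block whose position lies in a given strip $[jh,(j+1)h)\times\mathbb R$ or $\mathbb R\times[jh,(j+1)h)$, with $j\in\mathbb Z$. Each tuple lies in two $h$-bins. The next lemma is a form of the grid argument of [8].

**Lemma 3.** If $\mathcal T$ lies in one $h$-block and has at most $T$ tuples in each $h$-bin, then $\chi(\mathcal T)\le6T$.

*Proof.* The shapes of two tuples of $\mathcal T$ differ by less than $h$ in each coordinate. If their vertical strips are neither equal nor adjacent, their positions differ horizontally by more than $h$, so their $x$-vectors are strictly comparable. The same holds for horizontal strips and $y$-vectors. Each tuple is therefore incompatible with at most $6T-2$ others, and a greedy partition suffices. ∎

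### Proof of the lower bound

Let $\ell=\lfloor(n/e)^\gamma-1\rfloor$. There are $\ell^{kn}$ ways to split the positions of all $k$ permutations into $\ell$ labelled, possibly empty, parts. We need only consider splittings in which the $j$th part has the same size $n_j$ in every permutation.

The patterns of a uniform permutation on disjoint sets of positions are independent and uniform. Such a splitting therefore succeeds with probability $\prod_j(n_j!)^{-(k-1)}\le(\ell^n/n!)^{k-1}$. Using $n!\ge(n/e)^n$ and $\gamma<1/2$, we get
$$\mathbb P(U_{n,k}\le\ell)\le\Big(\frac{\ell}{(n/e)^\gamma}\Big)^{(2k-1)n}\le e^{-\sqrt n}.\qquad∎$$

## 3. Partitioning a Poisson process of tuples

The *line sums* of a function on $\mathbb Z^2$ are its sums over horizontal and vertical lines.

**Proposition 4.** Let $D\ge n^{1/10}$, and let $W:\mathbb Z^2\to[0,\infty)$ be finitely supported with line sums at most $D$. Let $\Pi$ be a Poisson process of tuples with shapes in a translate of $[0,1)^d$, and with $\mathbb E|\Pi|\le n$. Suppose its intensity satisfies
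$$G(p,z)\le W(a)\quad\text{whenever }a\in\mathbb Z^2\text{ and }\|p-a\|_\infty\le1 .$$
Then wvhp $\chi(\Pi)\preceq D^\alpha/e$.

We first rescale. Translate the shapes into $[0,1)^d$. Let $R$ be the least multiple of $k^4$ with $R^{d+1}\ge D$, and dilate the plane by $R$. The shapes now lie in $[0,R)^d$, and $R^d=(1+o(1))D^\alpha$. The function $\omega=W/R^{d+1}$ has line sums at most $1$. The new intensity, which we still call $G$, satisfies
$$G(p,z)\le\omega(a)/R\quad\text{whenever }a\in\mathbb Z^2\text{ and }\|p-Ra\|_\infty\le R. \tag{2}$$
For fixed $z$, the integral of $G(\cdot,z)$ along any horizontal or vertical line is thus at most $1$. Hence, for any axis-parallel strip of width $h'$ and any $h$-block,
$$\mathbb E\,\#\{\text{tuples of }\Pi\text{ in the block with position in the strip}\}\le h'h^d. \tag{3}$$

Call a random subset $\Pi'\subseteq\Pi$ *$\eta$-sparse* if $\mathbb E|\Pi'\cap A|\le\eta\,\mathbb E|\Pi\cap A|$ for every Borel set $A$.

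**Lemma 5.** There are integers $H\ge\max(200,k)$ and $L\preceq H^d/e$, depending only on $k$, such that the following holds for all large multiples $R$ of $k^4$. Let $\Pi$ be a Poisson process in one $H$-block that satisfies (2), with $\omega$ finitely supported and with line sums at most $1$. Then, on a suitable probability space, there is an $H^{-16}$-sparse set $\Pi'\subseteq\Pi$ with $\chi(\Pi\setminus\Pi')\le L$.

*Proof for bounded $k$.* Take $H=\max(200,k)$. Let $\Pi'$ consist of the tuples that lie in an $H$-bin containing more than $7H^{d+1}$ tuples of $\Pi$. By (1), (3) and Mecke's formula, $\Pi'$ is $\eta$-sparse with $\eta=2\cdot2^{-6H^{d+1}}\le H^{-16}$. By Lemma 3 we may take $L=42H^{d+1}$. ∎

This proves the lemma for $k$ below any absolute constant. For every fixed $k$ it gives $L=O_k(H^d)$, which suffices for $U_{n,k}=O_k(n^\gamma)$. The lemma is proved for large $k$ in Section 7.

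*Proof of Proposition 4.* Apply Lemma 5 independently in each $H$-block, and let $\Pi_0$ be the union of the sparse sets. Then
$$\chi(\Pi\setminus\Pi_0)\le L\lceil R/H\rceil^d\preceq R^d/e .$$

Put $H_j=H^{8^j}$. We construct $\Pi_0\supseteq\Pi_1\supseteq\cdots$ so that

- (a) $\Pi_j$ is $H_j^{-16}$-sparse;
- (b) the restrictions of the pair $(\Pi,\Pi_j)$ to distinct $H_j$-blocks are independent.

Both hold for $j=0$. Given $\Pi_j$, write
$$h=H_j,\qquad h'=h^8,\qquad T=(h')^{d-1/2},\qquad s=h'h^d .$$
Note that $T/s=h^{7d-12}\ge h^2$. Let $\Pi_{j+1}$ consist of the tuples of $\Pi_j$ that lie in an $h'$-bin containing more than $T$ tuples of $\Pi_j$. This rule acts separately on each $h'$-block, so (b) is preserved.

To prove (a), fix an $h'$-bin $A$. For each of the $h^{7d}\le s^7$ $h$-blocks $Z$ that meet $A$, put
$$N_Z=|\Pi\cap A\cap Z|,\qquad X_Z=|\Pi_j\cap A\cap Z|\le N_Z .$$
By (3), $N_Z$ is Poisson with mean at most $s$. By (a), (b) and (3), the $X_Z$ are independent and
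$$\sum_Z\mathbb EX_Z\le h^{-16}(h')^{d+1}=(h')^{d-1}\le T/12 .$$
Apply (1) to each $N_Z$ and to $\sum_Z\min(X_Z,6s)/(6s)$. This gives
$$\mathbb P\Big(\sum_ZX_Z\ge T/2\Big)\le s^72^{-6s}+2^{-T/(12s)}\le2\cdot2^{-h^2/12}. \tag{4}$$

Now suppose that a tuple in the $h$-block $Z$ belongs to $\Pi_{j+1}$. For one of its two $h'$-bins, either $\sum_{Z'\ne Z}X_{Z'}\ge T/2$ or $N_Z\ge T/2$. For each fixed bin, the first event is independent of $\Pi\cap Z$, and its probability is bounded by (4). In Mecke's formula, the second event contributes the factor $\mathbb P(N_Z+1\ge T/2)\le2^{-6s}$. Hence
$$\Pi_{j+1}\text{ is }\big(6\cdot2^{-h^2/12}\big)\text{-sparse}. \tag{5}$$
For $h\ge200$ we have $6\cdot2^{-h^2/12}\le h^{-128}=(h')^{-16}$, which proves (a).

Let $j_*$ be the largest index with $H_{j_*}\le\sqrt R$. For $j<j_*$, Lemma 3 gives
$$\chi(\Pi_j\setminus\Pi_{j+1})\le6H_{j+1}^{d-1/2}\lceil R/H_{j+1}\rceil^d\le7R^dH_{j+1}^{-1/2}.$$
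These bounds sum to at most $8R^dH^{-4}\le8R^d/k^4$. Thus $\chi(\Pi\setminus\Pi_{j_*})\preceq D^\alpha/e$.

Finally, $H_{j_*-1}>R^{1/128}$, so (5) gives $\mathbb E|\Pi_{j_*}|\le6n\,2^{-R^{1/64}/12}$. Since $R\ge n^{1/(20k)}$, the set $\Pi_{j_*}$ is empty wvhp. ∎

## 4. Matching almost all the points

### The tiling

Put $\delta=1/(100k)$ and $t=2k^2$. Choose a multiple $K$ of $t$ with $K\sim n^{4\delta}$, and set
$$N=K^2-1,\qquad Q=N(t^2+1).$$
Choose a multiple $P$ of $Q$ such that $\mu:=nQ/P^2\sim n^\delta$. This is possible because $Q=o(n^{1-\delta})$. Finally, set
$$\varepsilon=n^{-\delta/4},\qquad q=\lfloor(1-\varepsilon)\mu\rfloor .$$

We use a slightly rotated grid, which spreads the tiles evenly over horizontal and vertical lines. Let $b_1=(t,1)$ and $b_2=(-1,t)$. The square $\mathsf C=[0,1)b_1+[0,1)b_2$ has area $t^2+1$. A *cell* is a set $u+\mathsf C$ with *corner* $u\in\mathbb Zb_1+\mathbb Zb_2$. Put
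$$\mathsf T=[0,K-1)b_1+[0,K+1)b_2,\qquad\Gamma=\mathbb Z(K-1)b_1+\mathbb Z(K+1)b_2 .$$
The *tiles* $g+\mathsf T$, with $g\in\Gamma$, partition the plane. Each consists of $N$ cells and has area $Q$. A tile is *interior* if it lies in $[0,P)^2$. Let $\Gamma_0\subseteq\Gamma\cap[0,P)^2$ index the interior tiles.

The lattice $\Gamma$ has index $Q$ in $\mathbb Z^2$, so it contains $P\mathbb Z^2$. Since $t$ is even and divides $K$,
$$\gcd((K-1)t,\,K+1)=\gcd(K-1,\,(K+1)t)=1 .$$
Both coordinate projections therefore map the group $\Gamma/P\mathbb Z^2$, of order $P^2/Q$, onto $\mathbb Z/P\mathbb Z$. Consequently,
$$\text{each horizontal or vertical line contains at most }P/Q\text{ points of }\Gamma_0. \tag{6}$$

We also need a simple count. For $k$ points $u_1,\dots,u_k$ of a rectangular lattice array of $m$ points,
$$(u_2-u_1,\dots,u_k-u_1)\text{ takes at most }k^2m^{k-1}\text{ values}. \tag{7}$$
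To see this, translate the points so that one lies in the first row of the array and one lies in the first column.

**Proposition 6.** Place $q$ independent uniform points of each colour in each interior tile, and let $X_i$ be the set of points of colour $i$. Then wvhp $U(X_1,\dots,X_k)\preceq(n/e)^\gamma$.

*Proof.* **Step 1: a matching rule for one tile.** Consider the $q^k$ tuples formed by taking one point of each colour in the tile. If the points of such a tuple lie in cells with corners $u_1,\dots,u_k$, its *label* is $\lambda=(\lambda_i)_{i\le k}$, where $\lambda_i=u_i-u_1$. By (7), the set $\Lambda$ of possible labels satisfies $|\Lambda|\le k^2N^{k-1}$.

Call the tile *generic* if all $q^k$ labels are distinct. Suppose that two tuples have the same label but different points of colour $i$, and take any $j\ne i$. Their corners satisfy $u_i-u_j=u_i'-u_j'$. For four given points, this equation has probability at most $1/N$, since it determines $u_i$ from the other three corners. So the probability $\rho$ that the tile is not generic satisfies
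$$\rho\le k^2q^4/N=O_k(q^{-4}).$$

Given *prices* $w\in[0,1]^\Lambda$, we match the points of the tile and give each matched tuple a *type*, as follows.

- If the tile is generic, take a perfect matching whose labels have minimum total price, breaking ties by the indices of the points. The type of a tuple is its label.
- Otherwise, for each $j\le q$, match the $j$th points of the $k$ colours. This tuple has type $(\lambda,j)$, where $\lambda$ is its label.

The rule depends only on the cells that contain the points. Each type $\tau$ occurs at most once in the tile. Let $\pi_\tau=\pi_\tau(w)$ be the probability that it occurs. Uniformly in $\tau$,
$$\pi_\tau\le\max\big(q^k/N^{k-1},\,\rho\big)=o(1).$$

We claim that some choice of $w$ gives
$$\sum_\tau\pi_\tau^\alpha\preceq(eqN)^\gamma. \tag{8}$$
Choose the prices independently and uniformly, and let $\kappa=(q/e)^{k-1}$. For any fixed generic configuration, the $q^k$ tuples have independent prices. Theorem 2 and Fubini's theorem then give
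$$\mathbb E_w\sum_{\lambda\in\Lambda}\pi_\lambda w_\lambda\le C_0q/\kappa .$$
Put $c_\lambda=1+\kappa w_\lambda/k$. Since $\sum_\lambda\pi_\lambda\le q$ and $d\ge2$,
$$\mathbb E_w\sum_\lambda\pi_\lambda c_\lambda\le(1+C_0/k)q,\qquad\mathbb E_w\,c_\lambda^{-d}\le k/\kappa .$$
Hölder's inequality, with $\alpha=d(1-\alpha)$, now yields
$$\mathbb E_w\sum_\lambda\pi_\lambda^\alpha\le\Big(\mathbb E_w\sum_\lambda\pi_\lambda c_\lambda\Big)^{\alpha}\Big(\mathbb E_w\sum_\lambda c_\lambda^{-d}\Big)^{1-\alpha}\preceq q^\alpha\Big(\frac{N^{k-1}}\kappa\Big)^{1-\alpha}=(eqN)^\gamma .$$
The $q|\Lambda|$ types $(\lambda,j)$ have total probability $q\rho$. By concavity, their contribution to (8) is at most
$$(q\rho)^\alpha(q|\Lambda|)^{1-\alpha}=q\rho^\alpha|\Lambda|^{1-\alpha}=o(N^\gamma),$$
because $\alpha\ge2/3$. This proves the claim.

Fix prices satisfying (8), and use them in every interior tile. The matchings in different tiles are then independent, and identically distributed up to translation.

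**Step 2: tuples of one type.** Fix a type $\tau$ with label $\lambda$ and probability $\pi=\pi_\tau>0$. Given their cells, the points are independent and uniform in those cells. So the tuple of type $\tau$ in $\mathsf T$ has a sub-probability density
$$f(p_1,\dots,p_k)=(t^2+1)^{-k}\sum_{u}\nu(u)\prod_{i=1}^k\mathbf 1[p_i\in u+\lambda_i+\mathsf C],$$
where $u$ ranges over cell corners, $\nu\ge0$, and $\sum_u\nu(u)=\pi$.

A Poisson process with intensity $(1+1/k)f$ is nonempty with probability at least $\pi$, since $\pi=o(1)$. When it is nonempty, a uniformly chosen point of it has density $f/\pi$. Hence the tuples of type $\tau$ from all interior tiles can be coupled to lie in a Poisson process $\Pi_\tau$ with intensity
$$G(p,z)=(1+1/k)\sum_{g\in\Gamma_0}f(p-g,z),$$
written in position and shape coordinates. We have $\mathbb E|\Pi_\tau|\le2P^2/Q\le n$.

For $v=(v_2,\dots,v_k)\in(\mathbb Z^2)^{k-1}$, let $\Pi_{\tau,v}$ be the part of $\Pi_\tau$ with shapes in $v+[0,1)^d$. Set $v_1=0$ and $J=\{-2,\dots,t+1\}^2$. For $a\in\mathbb Z^2$, define
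$$f_v(a)=(1+1/k)\,t^{-2k}\sum_u\nu(u)\prod_{i=1}^k\mathbf 1[a+v_i\in u+\lambda_i+J],\qquad W_v(a)=\sum_{g\in\Gamma_0}f_v(a-g).$$

Suppose that $z\in v+[0,1)^d$ and $\|p-a\|_\infty\le1$. Then $a+v_i-p_i\in(-2,1]^2$ for all $i$. Since $\mathsf C\subseteq(-1,t)\times[0,t+1)$, every integer point of $\mathsf C+(-2,1]^2$ lies in $J$. Therefore $G(p,z)\le W_v(a)$.

By (6), the line sums of $W_v$ are at most
$$D_{\tau,v}:=\frac PQ\sum_af_v(a).$$
The map $(a,v)\mapsto(a+v_i)_{i\le k}$ is a bijection onto $(\mathbb Z^2)^k$, so
$$\sum_vD_{\tau,v}=(1+1/k)(1+4/t)^{2k}\,\frac{\pi P}Q\preceq\frac{\pi P}Q .$$
By (7), at most $k^2(t+4)^d$ of the $D_{\tau,v}$ are nonzero. Concavity gives
$$\sum_vD_{\tau,v}^\alpha\le\big(k^2(t+4)^d\big)^{1-\alpha}\Big(\sum_vD_{\tau,v}\Big)^\alpha\preceq\Big(\frac{tP}{Q}\Big)^\alpha\pi_\tau^\alpha. \tag{9}$$

**Step 3: summation.** If $D_{\tau,v}=0$, then $\Pi_{\tau,v}$ is empty. The number of other pairs $(\tau,v)$ is $O_k(qN^{k-1})$, which is at most $n^{0.08}$ for large $n$. Apply Proposition 4 to each of them, with $D=\max(D_{\tau,v},n^{1/10})$. By (8) and (9), wvhp
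$$U(X_1,\dots,X_k)\preceq\frac1e\Big(\frac{tP}Q\Big)^{2\gamma}(eqN)^\gamma+n^{0.18}.$$
Since $t^2N\le Q$ and $qP^2/Q\le n$, the first term is at most $(en)^\gamma/e\le(n/e)^\gamma$. The second term is $o(n^\gamma)$. ∎

## 5. The remaining points

Put $\varepsilon'=n^{-\delta/3}$, $n^+=\lceil(\varepsilon+\varepsilon')n\rceil$ and $n^-=\lfloor(\varepsilon-\varepsilon')n\rfloor$.

**Lemma 7.** Independently for each $i\le k$, let $Z_i^+$ be a sequence of $n^+$ independent uniform points in a fixed axis-parallel square, and let $Z_i^-$ consist of its last $n^-$ terms. Then wvhp all sets $Y_1,\dots,Y_k$ of equal size with $Z_i^-\subseteq Y_i\subseteq Z_i^+$ satisfy
$$U(Y_1,\dots,Y_k)\le n^{\gamma-\delta/20}.$$

*Proof.* Scale the square to $[0,M)^2$, where $M$ is a power of $2$ chosen so that
$$m:=\varepsilon n/M^2\in\big[n^{\delta/(100k)},\,4n^{\delta/(100k)}\big).$$
Write $M^2=2^r$, so that $r=O(\log n)$. Since $\varepsilon'/\varepsilon=n^{-\delta/12}$, Chernoff's inequality shows that wvhp each of the $M^2$ unit squares contains $(1\pm\frac1{4r})m$ points of each $Z_i^\pm$. The same then holds for each $Y_i$.

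**A matching.** Identify the unit squares with the vertices of the hypercube $\{0,1\}^r$, using the binary digits of their coordinates. For a set $A$ of squares, put $\|A\|=\min(|A|,2^r-|A|)$, and let $y_i(A)$ be the number of points of $Y_i$ in $A$.

By the edge-isoperimetric inequality for the hypercube, at least $\|A\|$ edges leave $A$. So the outer vertex boundary $\partial A$ has size at least $\|A\|/r$. Since $y_1(A)-y_i(A)=y_i(A^c)-y_1(A^c)$, we obtain
$$y_1(A)-y_i(A)\le\frac m{2r}\|A\|\le y_i(\partial A).$$
By Hall's theorem, $Y_1$ can be perfectly matched to $Y_i$ so that matched points lie in squares that are equal or adjacent in the hypercube. Such squares differ by one of $2r+1$ translation vectors. Together, these $k-1$ matchings form a perfect matching of $Y_1,\dots,Y_k$.

**Partitioning it.** Generate $Z_i^+$ by first choosing the unit square of each point. Then read the locations, in order, from infinite lists of independent uniform points, with one list for each colour and square.

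Fix translation vectors $s_2,\dots,s_k$ as above, put $s_1=0$, and fix indices $j_1,\dots,j_k\le2m$. For each unit square $c$ such that all the squares $c+s_i$ lie in $[0,M)^2$, form the tuple whose $i$th point is the $j_i$th entry of the list for colour $i$ and square $c+s_i$. This gives a family of independent tuples. There are at most $(2r+1)^{k-1}(2m)^k$ such families. They do not depend on the $Y_i$, and their union contains our matching.

Let $b=\lceil M^{1/(d+1)}\rceil$. Each family lies in $(2b)^d$ of the $(1/b)$-blocks. At most $M$ of its tuples can fall in a given $(1/b)$-bin, and each does so with probability at most $b^{-d-1}\le1/M$. By (1), wvhp every bin contains at most $m$ tuples of each family. Lemma 3 then gives
$$U(Y_1,\dots,Y_k)\le(2r+1)^{k-1}(2m)^k\cdot6m(2b)^d=O_k\big(r^km^{k+1}(\varepsilon n)^\gamma\big).$$
Here $m^{k+1}=O_k(n^{\delta/50})$ and $\varepsilon^\gamma\le n^{-\delta/12}$. The lemma follows because $\frac1{12}-\frac1{50}>\frac1{20}$. ∎

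## 6. Proof of the upper bound

Represent $\sigma_i$ by a sequence of $n$ independent uniform points in $[0,P)^2$. Since $P\mathbb Z^2\subseteq\Gamma$, reducing the tiling modulo $P$ partitions this square into $P^2/Q$ tiles of area $Q$. Some are interior, and the others wrap around the boundary.

Generate the points by first choosing their tiles. Then read their locations, in order, from infinite lists of independent uniform points, with one list for each colour and tile. *Select* the first $q$ points of each colour in each tile.

Each tile receives $\mu$ points of each colour on average, and $(\varepsilon')^2\mu\sim n^{\delta/3}$. By Chernoff's inequality, wvhp each tile contains at most $q$ of the first $n-n^+$ points of each colour, and at least $q$ of the first $n-n^-$. On this event, the points of colour $i$ split into three sets, whose sizes do not depend on $i$.

1. **The selected points in interior tiles.** These are the first $q$ entries of the corresponding lists. By Proposition 6, wvhp they need $\preceq(n/e)^\gamma$ parts.

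2. **The unselected points.** They include the last $n^-$ points and are contained in the last $n^+$. By Lemma 7, wvhp they need $o(n^\gamma)$ parts.

3. **The selected points in the other tiles.** These lie within distance $O_k(K)$ of the boundary. They are therefore covered by four fixed axis-parallel rectangles, each of which receives on average $O_k(nK/P)=O_k(\sqrt{n\mu})\le n^{0.51}$ points of each colour.

To treat the third set, let $\ell=\lceil n^{0.3}\rceil$. The expected number of increasing sequences of length $\ell$ of one colour in one rectangle is at most
$$\frac{n^{0.51\ell}}{(\ell!)^2}\le\Big(\frac{e^2n^{0.51}}{\ell^2}\Big)^\ell\le e^{-\ell}.$$
So wvhp the third set of each colour splits into at most $4\ell$ decreasing sequences. For each colour, concatenate these sequences into one list. Cut all $k$ lists at every index where a sequence ends in any one of them. Corresponding pieces are decreasing and have equal length, so $4k\ell=o(n^\gamma)$ parts suffice.

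Adding the three bounds gives $U_{n,k}\preceq(n/e)^\gamma$ wvhp. To complete the proof of Theorem 1, it remains only to prove Lemma 5 for large $k$.

## 7. Proof of Lemma 5 for large $k$

We grow $L$ independent random compatible sets, and then construct $\Pi$ so that almost all of it lies in their union.

Assume that $k$ exceeds a suitable absolute constant. Set
$$B=k^4,\qquad H=k^6,\qquad\theta=\frac{k^{6/k}}e\le1,\qquad L=\big\lceil(1+2/k)\,\theta\,(H+2B)^d\big\rceil .$$
Then $L\preceq H^d/e$. Also set
$$S=\Big\{u\in(0,\infty)^k:\sum_iu_i<k\theta\Big\},\qquad\beta=\frac{B^2}\theta,\qquad\Delta=\frac{|S|^2}\beta .$$
The simplex $S$ has volume $|S|=(k\theta)^k/k!\ge k^6/(e\sqrt k)$, so $\Delta\ge k^3/e^3$. Each coordinate of a uniform point of $S$ is less than $k$ and has mean $k\theta/(k+1)$.

We may assume that the shapes lie in $[0,H)^d$, and we use the coordinates $(x,y)$. Choose a finite set $I\subset\mathbb Z$ such that $\omega$ is supported on $I^2$. Increase $\omega$ on $I^2$ until it is doubly stochastic there. This preserves (2).

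Put $a(j)=\lfloor jB/R+1/2\rfloor$ and $\mathcal J=\{j\in\mathbb Z:a(j)\in I\}$. Each integer equals $a(j)$ for exactly $R/B$ values of $j$.

### Collectors

Write $\mathbf 1=(1,\dots,1)\in\mathbb R^k$, and let
$$\mathcal O=\{c\in\mathbb R^k:\ 0\le c_1<B,\ \ -B\le c_i-c_1<H+B\text{ for }i\ge2\}.$$
This set has volume $V=B(H+2B)^{k-1}$. A *collector* is the following random process on the time interval $[0,1]$.

Choose independent uniform offsets $o,o'\in\mathcal O$. For each $j\in\mathcal J$ there is a horizontal *slot* $o+jB\mathbf 1+[0,B)^k$, with a *tip* at $o+jB\mathbf 1+\xi_j$. Initially $\xi_j=0$. Vertical slots and tips are defined in the same way from $o'$ and vectors $\xi_j'$. A tip is *safe* if all coordinates of its displacement, $\xi_j$ or $\xi_j'$, are at most $B-k$. For a safe tip, the set $\text{tip}+S$ lies in its slot.

Each pair $(j,j')\in\mathcal J^2$ has an independent Poisson clock of rate $\beta\,\omega(a(j),a(j'))/R$. When it rings, add independent uniform elements of $S$ to $\xi_j$ and $\xi'_{j'}$. If both tips were safe just before the ring, the collector *proposes* the tuple $(x,y)$ formed by the two new tips.

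The proposals of one collector form a compatible set. Indeed, each tip increases strictly in every coordinate at each jump, and points in distinct slots of the same direction are strictly comparable.

The collector is *open at* $(x,y)$ at time $s$ if, just before $s$, we have $x\in\text{tip}+S$ for a safe horizontal tip $j$ and $y\in\text{tip}+S$ for a safe vertical tip $j'$. These tips are unique, since slots of the same direction are disjoint. In this case $x_1\in[jB,(j+2)B)$, so $|x_1-Ra(j)|\le R/2+2B\le R$. The same holds for $y_1$ and $j'$. By (2), an open collector proposes $(x,y)$ with conditional intensity
$$g=\frac{\beta\,\omega(a(j),a(j'))}{R\,|S|^2}\ \ge\ \frac{G(x,y)}\Delta. \tag{10}$$

### The probability of being open

Since $\omega$ is doubly stochastic, every tip jumps at total rate $\beta/B=B/\theta$. All the displacement processes therefore have the same law. At time $1$, each coordinate is compound Poisson with jumps in $[0,k]$, mean $Bk/(k+1)$ and variance at most $kB=k^5$. The mean is at least $k^3/2$ below $B-k$. By Bernstein's inequality, the probability $\psi_s$ that a given tip is safe at time $s\le1$ is at least $1-e^{-\Omega(k)}$.

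Fix $s$ and a tuple $(x,y)$ with $G(x,y)>0$. Only the two indices $j$ with $x_1\in[jB,(j+2)B)$ can satisfy the horizontal condition for being open. By (2), both belong to $\mathcal J$.

For any safe displacement $\xi$, the set $x-\xi-S$ lies in the disjoint union of the two corresponding sets $\mathcal O+jB\mathbf 1$. This holds because $\xi+S\subseteq(0,B)^k$ and $0\le x_i-x_1<H$. The $\xi_j$ have a common law and are independent of $o$. So the horizontal condition has probability exactly $\psi_s|S|/V$. The same is true of the vertical condition.

For each of the four relevant pairs $(j,j')$, the processes $\xi_j$ and $\xi'_{j'}$ share just one clock, whose rate is at most $\beta/R$. Replace this clock by an independent copy in one of the two processes. This shows that their joint law is within total variation distance $2\beta/R$ of the product law. Hence
$$\mathbb P(\text{open at }(x,y)\text{ at time }s)\ge\big(\psi_s|S|/V\big)^2-8\beta/R .$$

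Now run $L$ independent collectors, and let $\Phi=\Phi(x,y,s)$ be the number that are open at $(x,y)$ at time $s$. This variable is binomial. Since $L|S|^2/V^2\ge(1+2/k)\Delta$, its mean is at least $(1+1/k)\Delta$ for large $R$. Chernoff's inequality gives
$$\mathbb P(\Phi<\Delta)\le\exp\big(-\Omega(\Delta/k^2)\big)\le e^{-\Omega(k)}\le H^{-16}. \tag{11}$$

### Constructing $\Pi$

We build $\Pi$ from two sources.

- Suppose a collector proposes $(x,y)$ at a time $s$ with $\Phi(x,y,s)\ge\Delta$. Accept the proposal with probability $G(x,y)/(g\Phi)$, where $g$ is that collector's intensity in (10). By (10), this number is at most $1$. Reject all other proposals.
- Take an independent Poisson process of triples $(x,y,s)$, with $s\in[0,1]$ and intensity $G(x,y)$. Accept those with $\Phi(x,y,s)<\Delta$. Let $\Pi'$ be the set of tuples accepted in this way.

Let $\Pi$ be the set of all accepted tuples. Given the past, the total intensity of acceptance at $(x,y)$ is exactly $G(x,y)$. If $\Phi\ge\Delta$, each of the $\Phi$ open collectors contributes $G/\Phi$. Otherwise the second source contributes $G$.

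Thus, whatever the past, accepted tuples arrive at the constant finite rate $\int G$, and each has density proportional to $G$. It follows that $\Pi$ is a Poisson process with intensity $G$.

By (11) and the independence of the second source from the collectors, $\Pi'$ is $H^{-16}$-sparse. Every tuple of $\Pi\setminus\Pi'$ was proposed by one of the $L$ collectors, so $\chi(\Pi\setminus\Pi')\le L$. This completes the proofs of Lemma 5 and Theorem 1. ∎
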